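\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{Rad}}
\newcommand{\prad}{\operatorname{PRad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{C$^*$}

\begin{document}
\title[Exactness and the Jacobson radical]{Exactness and the Jacobson radical\\ of analytic crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Math.\ Subject Classification.} Primary: 47L65; Secondary: 46H10, 46L55, 37B20.}

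\begin{abstract}
We determine the Jacobson radical of an analytic crossed product by any submonoid of an exact discrete group. The coefficient algebra may be commutative with an irreversible action, or an arbitrary \cstar-algebra with an action of the group. The radical is described by the vanishing of Fourier coefficients at suitably defined recurrent points, and the validity of this description characterises exactness among countable groups. Over any discrete group, an analytic crossed product is semisimple if and only if it is semiprime. We also answer a question of Donsig, Katavolos and Manoussos: the Jacobson radical need not be the closure of the prime radical, even after a prescribed countable number of iterations.
\end{abstract}

\maketitle

An analytic crossed product records the forward evolution of a dynamical system in a nonselfadjoint operator algebra. Such algebras originate with Arveson~\cite{Arv}, were put in a general form by Peters~\cite{Pet84}, and are now studied for many semigroups; see the survey~\cite{DFK}. A monoid $P$ acts on a \cstar-algebra $\D$, one multiplies formal series $\sum_{s\in P}U_sf_s$ by the rule $fU_s=U_s\alpha_s(f)$, and one completes in the regular representation to obtain $\D\times_\alpha P$.

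Arveson and Josephson~\cite{AJ} raised the problem of semisimplicity in 1969. For $P=\Z_+^d$ acting on a locally compact metrisable space, it was solved by Donsig, Katavolos and Manoussos~\cite{DKM}, who computed the Jacobson radical from the recurrent points. Our aim is to find how far recurrence determines the radical when the semigroup is an arbitrary submonoid of a group.

The systems we consider are of two kinds: actions of $P$ by proper continuous maps of a locally compact space, and restrictions to $P$ of group actions on arbitrary \cstar-algebras. In both cases $P$ acts on the spectrum $X$ of $\D$. Given $s\in P$, call a point $x\in X$ \emph{$s$-recurrent} if there are $t_1,t_2,\ldots\in P$ such that
\begin{equation}\label{recdef}
t_kw_kx\to x,\qquad\text{where } w_1=s \text{ and } w_{k+1}=w_kt_kw_k .
\end{equation}
Here is the main result, under a countability assumption that will be removed later.

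\begin{theorem}\label{main1}
Let $P$ be a submonoid of an exact discrete group. If $\D$ is separable, or if $\D=C_0(X)$ with $X$ metrisable, then an element $\sum_{s}U_sf_s$ of $\D\times_\alpha P$ lies in the Jacobson radical if and only if each $f_s$ vanishes at every $s$-recurrent point.
\end{theorem}

Amenable, linear and hyperbolic groups are all exact. The hypothesis cannot be dropped: a countable group $G$ is exact \emph{if and only if} the conclusion holds for all actions of $G\times\Z_+$ on compact metrisable spaces (Theorem~\ref{converse}). On the other hand, no hypothesis on the group is needed to characterise semisimplicity (Theorem~\ref{semisimple}), or to compute the radical of the $\ell^1$-algebra (Theorem~\ref{main2}).

Earlier work on the radical includes Muhly's use of wandering sets to produce nilpotent ideals~\cite{Muh}, Peters' analysis of the ideal structure~\cite{Pet84,Pet88}, and the results of Donsig~\cite{Don} and of Mastrangelo, Muhly and Solel~\cite{MMS} on triangular algebras. Since~\cite{DKM}, Davidson and Katsoulis~\cite{DK} have characterised semisimplicity for free semigroups acting on commutative algebras. Wiart~\cite{Wia} has treated classes of endomorphic actions of abelian and free semigroups on simple \cstar-algebras, and Katsoulis and Ramsey~\cite{KR} have studied radicals of crossed products by abelian groups.

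The proof in~\cite{DKM} averages over the dual group to reduce to monomials. It then uses the words $w_k$, which come from~\cite{Don}, together with positivity of the coefficients, to bound a spectral radius from below. For a general monoid there is no dual group, and we must handle an arbitrary series, whose powers may involve a great deal of cancellation. We avoid high powers altogether. An argument with resolvents shows that it is enough to bound the products $ACA$ from below, uniformly in $A$. Cancellation in these products is then controlled by a finite form of the mean ergodic theorem, applied along a long chain of returns.

The paper~\cite{DKM} ends by leaving open whether the Jacobson radical is always the closure of the prime radical. It is not, even for a homeomorphism of a countable compact space. Indeed, transfinite iteration of the closed prime radical can take arbitrarily many countable steps to reach the Jacobson radical (Theorem~\ref{ordinals}).

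After the definitions and the resolvent argument, Section~1 introduces the centre of a system. Section~2 contains the key lemma, which says that Fourier coefficients of elements of the radical vanish on the centre. Semisimplicity is treated in Section~3, the main theorem and its converse in Section~4, and the prime radical in Section~5.

\subsection{Systems and their Analytic Crossed Products}
Throughout, $G$ is a discrete group with identity $e$, and $P\subseteq G$ is a submonoid. A \emph{system} is a \cstar-algebra $\D$ with $*$-endomorphisms $\alpha_s$ $(s\in P)$ such that $\alpha_e=\mathrm{id}$ and $\alpha_{st}=\alpha_t\circ\alpha_s$, of one of the following kinds.
\begin{itemize}
\item \emph{Classical}: $\D=C_0(X)$ and $\alpha_s(f)(x)=f(sx)$, for an action of $P$ on a locally compact Hausdorff space $X$ by proper continuous maps. These need not be injective or surjective.
\item \emph{Reversible}: $\D$ is arbitrary, and $\alpha$ extends to a family of automorphisms $\alpha_g$ $(g\in G)$ obeying the same rules.
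\end{itemize}
In either case, let $X$ be the spectrum of $\D$ with the Jacobson topology. Then $s[\pi]=[\pi\circ\alpha_s]$ defines an action of $P$ on $X$ by continuous maps. We say that $f\in\D$ \emph{vanishes} at $[\pi]$ if $\pi(f)=0$. Let $\Omega$ be the set of pure states of $\D$ with the weak* topology. The natural map $\omega\mapsto[\omega]$ of $\Omega$ onto $X$ is continuous and open~\cite[3.4.11]{Dix}.

The space $\ell^1(P,\D)$ is a Banach algebra under $U_sf\,U_tg=U_{st}\,\alpha_t(f)g$. A representation $\pi$ of $\D$ on $H$ induces a \emph{regular representation} on $H\otimes\ell^2(P)$:
\[
U_sf\,(\xi\otimes\delta_t)=\pi(\alpha_t(f))\xi\otimes\delta_{st}.
\]

\begin{definition}
The \emph{analytic crossed product} $\A=\D\times_\alpha P$ is the norm closure of $\ell^1(P,\D)$ in the regular representation induced by a faithful $\pi$.
\end{definition}

Compressions to finite subsets of $P$ are matrices over $\pi(\D)$. Hence the norm does not depend on the faithful representation chosen, and every regular representation is contractive on $\A$. We call $U_sf$ a \emph{monomial} of \emph{degree} $s$; its norm is $\|f\|$. A \emph{polynomial} is a finite sum of monomials. The Fourier coefficients $E_s(\sum_tU_tf_t)=f_s$ extend to contractions $E_s:\A\to\D$. They determine the matrix of an element, so they separate the points of $\A$.

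\subsection{Radicals and Resolvents}
The Jacobson radical $\rad\B$ of a Banach algebra $\B$ is the closed ideal of those $A$ for which $CA$ is quasinilpotent for every $C\in\B$. If $\J$ is a closed ideal, then $\rad\J=\J\cap\rad\B$. An ideal $\J$ is \emph{semiprime} if $B\B B\subseteq\J$ implies $B\in\J$, and $\B$ is semiprime if its zero ideal is. The Jacobson radical is a semiprime ideal. The smallest semiprime ideal is the \emph{prime radical} $\prad\B$, and its elements are nilpotent. These facts can be found in~\cite[Chapter~4]{Pal}.

The hypothesis of the next lemma is modelled on Mathieu's notion of an ultraprime algebra~\cite{Mat}. The seminorm need not be submultiplicative.

\begin{lemma}\label{resolvent}
Let $q$ be a continuous seminorm on a Banach algebra $\B$. Suppose that, for some $c>0$,
\[
\sup_{\|C\|\le1}q(ACA)\ge c\,q(A)^2\qquad\text{for all }A\in\B .
\]
Then $q$ vanishes on $\rad\B$.
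\end{lemma}

\begin{proof}
Suppose $A\in\rad\B$ and $q(A)>0$. Taking inverses in the unitisation, $R(Y)=A(1-YA)^{-1}$ defines a continuous map $R:\B\to\B$. Since $1-(Y+Z)A=(1-ZR(Y))(1-YA)$, we have
\[
R(Y+Z)=R(Y)\,(1-ZR(Y))^{-1}.
\]
Thus $\lambda\mapsto R(Y+\lambda C)$ is entire, with derivative $R(Y)CR(Y)$ at $0$.

Given $Y$ with $\mu=q(R(Y))>0$, choose $C$ in the unit ball with $q(R(Y)CR(Y))\ge c\mu^2/2$. By Cauchy's estimate there is $\lambda$ with $|\lambda|=4/(c\mu)$ and $q(R(Y+\lambda C))\ge2\mu$. Starting from $Y_0=0$, we obtain a sequence with
\[
q(R(Y_k))\ge2^kq(A),\qquad \|Y_{k+1}-Y_k\|\le\frac{4}{c\,2^kq(A)} .
\]
So $(Y_k)$ converges while $(R(Y_k))$ is unbounded, which is impossible.
\end{proof}

\section{Recurrence and the Centre}

When $P$ is not commutative, it is best to regard the centre as a set of pairs $(s,x)$, thought of as arrows from $x$ to $sx$. For $\Lambda\subseteq P\times X$, write $\Lambda_s=\{x:(s,x)\in\Lambda\}$.

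\begin{definition}
A set $\Lambda\subseteq P\times X$ is \emph{returning} if, whenever $(s,x)\in\Lambda$ and $O$ is an open neighbourhood of $x$, there are $t\in P$ and $y\in O$ with
\[
tsy\in O\quad\text{and}\quad(sts,y)\in\Lambda .
\]
A union of returning sets is returning. The largest returning set is the \emph{centre} of the system, denoted $\Gamma$. We put
\[
\N=\{A\in\A: E_s(A)\text{ vanishes on }\Gamma_s\text{ for all }s\in P\}.
\]
\end{definition}

\begin{lemma}\label{centre}
Each $\Gamma_s$ is closed, and the following hold.
\begin{enumerate}
\item[(i)] If $(usv,x)\in\Gamma$, where $u,s,v\in P$, then $(s,vx)\in\Gamma$.
\item[(ii)] If $(s,x)\in\Gamma$, and $r\in P$ satisfies $rz=sz$ for all $z$ in a neighbourhood of $x$ in $\Gamma_s$, then $(r,x)\in\Gamma$.
\item[(iii)] If an open set $O$ meets $\Gamma_s$, then for arbitrarily large $m$ there are $t_1,\ldots,t_{m-1}\in P$ and $x_1,\ldots,x_m\in O\cap\Gamma_s$ with
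\[
x_{k+1}=t_ksx_k\quad\text{and}\quad(st_{m-1}s\cdots t_1s,\,x_1)\in\Gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each $\Gamma_s$ by its closure gives a returning set, so $\Gamma_s$ is closed.

(i) Let $\Lambda$ be the set of all pairs $(s,vx)$ that arise in this way; we show that it is returning. Let $O$ be an open neighbourhood of $vx$, and put $w=usv$. There are $t$ and $y$ with $vy\in O$, $vtwy\in O$ and $(wtw,y)\in\Gamma$. With $t'=vtu$ we have $wtw=u(st's)v$. Hence $(st's,vy)\in\Lambda$, and $t's(vy)=vtwy\in O$.

(ii) Again let $\Lambda$ be the set of all pairs $(r,x)$ that arise. Let $O$ be an open neighbourhood of $x$, so small that $r$ and $s$ agree on $O\cap\Gamma_s$. Choose $t$ and $y$ with $y,tsy\in O$ and $(sts,y)\in\Gamma$. If $z\in\Gamma_{sts}$ is near $y$, then $z$ and $tsz$ lie in $O\cap\Gamma_s$ by (i). Therefore $trz=tsz$ and $rtrz=stsz$. So $try\in O$ and $(rtr,y)\in\Lambda$, and $\Lambda$ is returning.

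(iii) The case $m=1$ is trivial. Given such data for $m$, let $w=st_{m-1}\cdots t_1s$. Let $O'$ be the open set of those $z$ for which all $m$ points $z,\ t_1sz,\ t_2st_1sz,\ldots$ lie in $O$. As $x_1\in O'\cap\Gamma_w$, there are $t$ and $y$ with $y,twy\in O'$ and $(wtw,y)\in\Gamma$. This gives the data for $2m$; the points lie in $\Gamma_s$ by (i).
\end{proof}

The space $\Omega$ is completely metrisable if $\D$ is separable~\cite[4.3.2]{Ped}, or if $\D=C_0(X)$ with $X$ metrisable. In these cases the centre has a pointwise description, obtained by the familiar nested set argument used in~\cite{DKM}.

\begin{proposition}\label{pointwise}
If $\Omega$ is completely metrisable, then $\Gamma_s$ is the closure of the set of $s$-recurrent points.
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of the pairs $(r,x)$ such that $x$ is $w$-recurrent for some $w\in Pr$. Given such a pair and a neighbourhood $O$ of $x$, take $t_k,w_k$ as in~\eqref{recdef} with $w_1=w$, and fix $k$ with $t_kw_kx\in O$. Write $w_k=br$. Then $x$ is $w_{k+1}$-recurrent and $w_{k+1}=b\,r(t_kb)r$, so $(r(t_kb)r,x)\in\Lambda$. Thus $\Lambda$ is returning, and $\Gamma_s$ contains the $s$-recurrent points.

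Conversely, let an open set $O$ meet $\Gamma_s$, and fix a complete metric on $\Omega$. We choose $t_k\in P$ and open sets $V_k\subseteq\Omega$ of diameter less than $1/k$ such that $[V_k]$ meets $\Gamma_{w_k}$, starting with $w_1=s$ and $[V_1]\subseteq O$. Given $V_k$, the set $[V_k]$ is open, so there are $t_k$ and $\rho\in V_k$ with $t_kw_k[\rho]\in[V_k]$ and $[\rho]\in\Gamma_{w_kt_kw_k}$. Let $V_{k+1}$ be a small neighbourhood of $\rho$ with $\overline{V_{k+1}}\subseteq V_k$ and $t_kw_k[V_{k+1}]\subseteq[V_k]$. The sets $V_k$ shrink to a point $\omega$. Then $x=[\omega]$ lies in $O$, every neighbourhood of $x$ contains $[V_k]$ for large $k$, and $t_kw_kx\in[V_k]$. So $x$ is $s$-recurrent.
\end{proof}

\begin{remark}
Let $P=\Z_+^d$ act on a metrisable space, and let $J$ be the support of $s$. Then $s$-recurrence is the $J$-recurrence of~\cite{DKM}. Indeed, the return times $t_k+w_k$ increase strictly in the directions of $J$. Conversely, a $J$-recurrent point $x$ has a sequence of return times with a common support $J'\supseteq J$. By continuity, suitable sums of arbitrarily many of them return $x$ to any given neighbourhood. So the $t_k$ can be chosen inductively, with supports in $J'$.
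\end{remark}

For general $P$, the simpler condition $x\in\overline{Psx}$ is not the right one.

\begin{example}
Let $X$ consist of an isolated point $*$ and two copies $X_0,X_1$ of $\mathbb N\cup\{\infty\}$, where $X_i=(\mathbb N\cup\{\infty\})\times\{i\}$. Let $P$ be the free monoid on $a,b_1,b_2,\ldots$. Put $a(n,0)=(n,1)$, and $b_k(n,1)=(k,0)$ if $n>k$; all other values are $*$. For $x=(\infty,0)$ we have $b_kax\to x$. However, along any path the first coordinate decreases at each return to $X_0$, so there are only finitely many returns. Thus no point of $X_0$ is $a$-recurrent, and $U_a\chi_{X_0}$ lies in the radical by Theorem~\ref{main1}.
\end{example}

\section{Fourier Coefficients and Cancellation}

This section is devoted to the key lemma. It holds for every group $G$.

\begin{lemma}\label{key}
Both $\rad\A$ and $\rad\ell^1(P,\D)$ are contained in $\N$.
\end{lemma}

We begin with the estimate that controls cancellation. It is a finite, nonstationary version of the usual derivation of Khintchine's recurrence theorem from the mean ergodic theorem.

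\begin{lemma}\label{trace}
Let $\tau$ be a tracial state on a unital \cstar-algebra, write $\|a\|_2=\tau(a^*a)^{1/2}$, and let $m\ge4n+2$. For $1\le k\le m$ let
\[
a_k=\sum_{l=1}^nc_{kl}u_{kl},\qquad \|a_k\|_2^2=\sum_{l=1}^n|c_{kl}|^2=1,
\]
where the $u_{kl}$ are unitaries and the $c_{kl}$ are scalars. Let $v_1,\ldots,v_{m-1}$ be unitaries. Then there are $i>j$ and a product
\begin{equation}\label{word}
y=v_{i-1}\,u_{i-1,l_{i-1}}\,v_{i-2}\cdots v_{j+1}\,u_{j+1,l_{j+1}}\,v_j
\end{equation}
such that $\|a_iya_j\|_2^2\ge1/2$. \textup{(}If $i=j+1$, then $y=v_j$.\textup{)}
\end{lemma}

\begin{proof}
Use the real semi-inner product $\langle x,x'\rangle=\tau(xx')$ on selfadjoint elements. Put
\[
b_k=a_k^*a_k-1,\qquad d_k=a_ka_k^*-1,\qquad M_k(x)=\frac1n\sum_{l}u_{kl}xu_{kl}^* .
\]
Then $\tau(b_k)=\tau(d_k)=0$ and $\|d_k\|_2^2\le\|a_k\|^2\le n$. With $v_m=1$, define
\[
x_1=0,\qquad x_{k+1}=v_k\,(M_k(x_k)+d_k)\,v_k^* .
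\]
Thus $x_i$ is the sum over $j<i$ of the average of $yd_jy^*$ over all the products~\eqref{word}. Also $\|a_iya_j\|_2^2=1+\langle b_i,yd_jy^*\rangle$. So if the lemma fails, then
\begin{equation}\label{negative}
\langle b_k,x_k\rangle\le-(k-1)/2\qquad(1\le k\le m).
\end{equation}

Fix $k$, let $z=M_k(x_k)$, and define $\theta\ge0$ by
\[
\theta^2=\|x_k\|_2^2-\|z\|_2^2=\frac1n\sum_l\|u_{kl}x_k-zu_{kl}\|_2^2 .
\]
The Cauchy--Schwarz inequality gives $\|a_kx_k-za_k\|_2\le\sqrt n\,\theta$. As $\tau(z)=\tau(x_k)$, it follows that
\[
|\langle b_k,x_k\rangle-\langle d_k,z\rangle|=|\tau(a_k^*(a_kx_k-za_k))|\le\sqrt n\,\theta .
\]
Together with~\eqref{negative}, this yields
\begin{align*}
\|x_{k+1}\|_2^2&=\|z\|_2^2+2\langle d_k,z\rangle+\|d_k\|_2^2\\
&\le\|x_k\|_2^2-\theta^2-(k-1)+2\sqrt n\,\theta+n\\
&\le\|x_k\|_2^2-(k-1)+2n .
\end{align*}
Summing over $k$ gives $0\le2nm-m(m-1)/2$, that is, $m\le4n+1$. This is a contradiction.
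\end{proof}

If $\D$ has no unit, adjoining one gives a system of the same kind. Its centre contains $\Gamma$, and its two algebras contain $\A$ and $\ell^1(P,\D)$ as closed ideals. So it suffices to prove Lemma~\ref{key} in the unital case, and \emph{for the rest of this section $\D$ is unital}.

Let $\Sg$ be the monoid of monomials $T=U_tu$ with $u\in\D$ unitary. These act as isometries in every regular representation, and $fT=T\alpha_T(f)$, where $\alpha_T(f)=u^*\alpha_t(f)u$. Hence $T\omega=\omega\circ\alpha_T$ defines an action of $\Sg$ on $\Omega$ by continuous maps, with $[T\omega]=t[\omega]$.

For $\omega\in\Omega$ with GNS triple $(\pi,H,\xi)$, let $\A$ act on $H\otimes\ell^2(P)$ and put $\xi_\omega=\xi\otimes\delta_e$. On the $t$-th summand $H\otimes\delta_t$, the algebra $\D$ acts irreducibly, with class $t[\omega]$. For a polynomial $A$,
\[
\|A\xi_\omega\|^2=\sum_t\omega\bigl(E_t(A)^*E_t(A)\bigr),
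\]
which is a continuous function of $\omega$.

For $\rho\in\Omega$, let $p_\rho\in\D^{**}$ be its support projection. In any unital representation of $\D$, the range of $p_\rho$ consists of the vectors $\zeta$ with $\langle f\zeta,\zeta\rangle=\rho(f)\|\zeta\|^2$ for all $f\in\D$. In particular, $T\in\Sg$ carries the range of $p_\rho$ into that of $p_{T\rho}$. On an irreducible summand, $p_\rho$ has rank one if the class of the summand is $[\rho]$, and is zero otherwise. Also
\begin{equation}\label{cut}
\|p_\rho(1-h)\|\le(1-\rho(h))^{1/2}\qquad(h\in\D,\ 0\le h\le1).
\end{equation}

We need two consequences of Kadison's transitivity theorem~\cite[2.8.3]{Dix}.
\begin{enumerate}
\item[(K1)] If $[\rho]=t[\omega]$, there is $T\in\Sg$ of degree $t$ with $T\omega=\rho$. The vector $T\xi_\omega$ then spans the range of $p_\rho$ in the $t$-th summand. For a classical system we always take $T=U_t$.
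\item[(K2)] If $\rho\in\Omega$ and $\zeta$ lies in finitely many summands, there is $h\in\D$ with $0\le h\le1$, $\rho(h)=1$ and $h\zeta=p_\rho\zeta$.
\end{enumerate}
For (K1), choose $u$ so that $\pi(u)\xi\otimes\delta_t$ lies in the range of $p_\rho$. For (K2), identify equivalent summands. In each of the finitely many classes involved, including $[\rho]$, the components of $\zeta$ and the range of $p_\rho$ span a finite dimensional subspace invariant under $p_\rho$. Choose a selfadjoint $h$ agreeing with $p_\rho$ on all these subspaces, and truncate it to $[0,1]$ by functional calculus.

\begin{definition}
Let $\Omega_s=\{\omega\in\Omega:[\omega]\in\Gamma_s\}$. For $A\in\A$, $S\in\Sg$ and $\omega\in\Omega$, put
\[
\nu_S(A,\omega)=\|p_{S\omega}A\xi_\omega\|,\qquad
q(A)=\sup_{S,V}\ \inf_{\omega\in V}\nu_S(A,\omega).
\]
The supremum is over all $S\in\Sg$ and all nonempty relatively open $V\subseteq\Omega_s$, where $s$ is the degree of $S$.
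\end{definition}

For a classical system, $\nu_{U_s}(A,x)$ is the $\ell^2$-norm of the numbers $E_r(A)(x)$, taken over those $r$ with $rx=sx$.

\begin{lemma}\label{seminorm}
The function $q$ is a seminorm with $q(A)\le\|A\|$. If $q(A)=0$, then $A\in\N$.
\end{lemma}

\begin{proof}
Let $A$ be a polynomial, and fix $S$ and $\omega_0$. Apply (K2) with $\rho=S\omega_0$ and $\zeta=A\xi_{\omega_0}$. By~\eqref{cut},
\[
\nu_S(A,\omega)\le\|hA\xi_\omega\|+\|A\|\,(1-(S\omega)(h))^{1/2}.
\]
The right side is continuous in $\omega$, and equality holds at $\omega_0$. So $\nu_S(A,\cdot)$ is upper semicontinuous. By uniform approximation, this holds for all $A\in\A$.

Now let $A,B\in\A$, let $S,V$ be as in the definition, and let $\eps>0$. The set of $\omega\in V$ with $\nu_S(A,\omega)<q(A)+\eps$ is nonempty and relatively open. It therefore contains a point with $\nu_S(B,\omega)<q(B)+\eps$. Hence $q(A+B)\le q(A)+q(B)$. Homogeneity and the norm bound are clear.

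Finally, $\nu_{U_s}(A,\omega)\ge|\langle A\xi_\omega,U_s\xi_\omega\rangle|=|\omega(E_s(A))|$, and the last quantity is continuous in $\omega$. So $q(A)=0$ forces $\omega(E_s(A))=0$ for all $\omega\in\Omega_s$. This means that $E_s(A)$ vanishes on $\Gamma_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By Lemmas~\ref{resolvent} and~\ref{seminorm}, it suffices to show that
\begin{equation}\label{goal}
\sup\{q(ACA):C\text{ a monomial},\ \|C\|\le1\}\ \ge\ q(A)^2/\sqrt2
\end{equation}
for all $A\in\A$. This covers both algebras, since monomials have the same norm in each. Both sides of~\eqref{goal} are continuous in $A$, so let $A$ be a polynomial with $n$ terms.

Fix $S\in\Sg$ of degree $s$ and a nonempty relatively open $V_0\subseteq\Omega_s$ with
\[
\mu=\inf_{\omega\in V_0}\nu_S(A,\omega)>0 .
\]
For small $\eps>0$ we will find a monomial $C$ with $\|C\|\le1$ and $q(ACA)\ge\mu^2/\sqrt2-O(\eps)$. All implied constants depend only on $n$ and $\|A\|$.

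\medskip\noindent\emph{Step 1: a local form for $A$.}
Choose $\omega_0\in V_0$ with $\nu_S(A,\omega_0)^2<\mu^2+\eps^2$. Take $h$ from (K2) for $\rho=S\omega_0$ and $\zeta=A\xi_{\omega_0}$, and put $B=hA$. Then $\|B\xi_{\omega_0}\|^2<\mu^2+\eps^2$, and by~\eqref{cut},
\[
\|p_{S\omega}B\xi_\omega\|\ge\mu-\|A\|\,(1-(S\omega)(h))^{1/2}\qquad(\omega\in V_0).
\]
So there is an open neighbourhood $V$ of $\omega_0$ in $V_0$ on which
\begin{equation}\label{local}
\|p_{S\omega}(1-h)\|<\eps,\qquad
\mu^2-\eps^2<\|p_{S\omega}B\xi_\omega\|^2\le\|B\xi_\omega\|^2<\mu^2+\eps^2 .
\end{equation}
In particular, $\|(1-p_{S\omega})B\xi_\omega\|<2\eps$ on $V$.

Let $\beta_r(\omega)=\omega(E_r(B)^*E_r(B))^{1/2}$ be the norm of the $r$-th component of $B\xi_\omega$, and let $F=\{r:\beta_r(\omega_0)>2\eps\}$. Shrink $V$ so that on $V$ we have $\beta_r>2\eps$ for $r\in F$, and $\beta_r<3\eps$ for $r\notin F$. If $r\in F$ and $\omega\in V$, then $p_{S\omega}$ cannot vanish on the $r$-th summand. Hence
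\begin{equation}\label{agree}
rx=sx\qquad(r\in F,\ x\in[V]).
\end{equation}

By (K1), for each $\omega\in V$ there is a polynomial
\[
N_\omega=\sum_{r\in F}c_{\omega,r}T_{\omega,r},\qquad T_{\omega,r}\in\Sg\text{ of degree }r,\quad T_{\omega,r}\,\omega=S\omega,
\]
with scalar coefficients $c_{\omega,r}$, such that $N_\omega\xi_\omega$ is the part of $p_{S\omega}B\xi_\omega$ in the summands indexed by $F$. The polynomial $B-N_\omega$ has at most $n$ terms, and each of its coefficients $f$ satisfies $\omega(f^*f)^{1/2}<3\eps$. Consequently, in any of our regular representations,
\begin{equation}\label{approx}
\|(B-N_\omega)\zeta\|\le3n\eps\|\zeta\|\qquad\text{whenever }p_\omega\zeta=\zeta .
\end{equation}
From~\eqref{local} and~\eqref{approx},
\begin{equation}\label{size}
\mu-O(\eps)\le\|N_\omega\xi_\omega\|=\Bigl(\sum_{r\in F}|c_{\omega,r}|^2\Bigr)^{1/2}\le\|A\| .
\end{equation}
We take $\eps$ so small that the left side is positive.

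Suppose that $Y\in\Sg$, and that $\omega$ and $\omega'=YS\omega$ both lie in $V$. Then $YN_\omega\xi_\omega$ lies in the range of $p_{\omega'}$. Since
\[
BYB-N_{\omega'}YN_\omega=BY(B-N_\omega)+(B-N_{\omega'})YN_\omega ,
\]
two applications of~\eqref{approx} give
\begin{equation}\label{product}
\|BYB\xi_\omega-N_{\omega'}YN_\omega\xi_\omega\|\le6n\|A\|\eps .
\end{equation}
Note that $N_{\omega'}YN_\omega\xi_\omega$ lies in the range of $p_{S\omega'}$.

\medskip\noindent\emph{Step 2: a return with little cancellation.}
As $\omega\mapsto[\omega]$ is open, $[V]=O\cap\Gamma_s$ for some open $O\subseteq X$. Take $t_k$ and $x_k$ from Lemma~\ref{centre}(iii), with $m\ge4n+2$. Choose $\omega_k\in V$ with $[\omega_k]=x_k$, and write $N_k=N_{\omega_k}$ and $T_{k,r}=T_{\omega_k,r}$. By (K1) there are $Z_k\in\Sg$ of degree $t_k$ with $Z_kS\omega_k=\omega_{k+1}$.

\medskip\noindent\textbf{Claim.}
There are $i>j$ and $r_{j+1},\ldots,r_{i-1}\in F$ such that
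\[
Y=Z_{i-1}\,T_{i-1,r_{i-1}}\,Z_{i-2}\cdots T_{j+1,r_{j+1}}\,Z_j
\]
satisfies $\|N_iYN_j\xi_{\omega_j}\|\ge\|N_i\xi_{\omega_i}\|\,\|N_j\xi_{\omega_j}\|/\sqrt2$.

\medskip\noindent\emph{Proof of Claim.}
For a classical system, all the polynomials in question have constant coefficients. The substitution $U_t\mapsto\lambda_t$ takes them multiplicatively into $C^*_r(G)$, and turns $\|N\xi_\omega\|$ into the $2$-norm of the canonical trace. So the claim is Lemma~\ref{trace}, applied to the normalised images of the $N_k$.

For a reversible system, regard polynomials as elements of the reduced \cstar-crossed product $\D\rtimes_rG$, with its canonical expectation $E$ onto $\D$. The unitaries $T=U_gu$, for $g\in G$ and $u\in\D$ unitary, form a group $\mathcal G$. It acts on $\Omega$ as before, and $E(T^*aT)=\alpha_T(E(a))$. Let $\Delta\subseteq\mathcal G$ be the stabiliser of $\omega_1$. The state $\tau=\omega_1\circ E$ is invariant under conjugation by $\Delta$, so it is a trace on $C^*(\Delta)$.

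For each of the states $\rho=\omega_k$ or $S\omega_k$, fix $R_\rho\in\mathcal G$ with $R_\rho\omega_1=\rho$. If $N$ is a linear combination of elements of $\Sg$ that carry one such state $\rho$ to another such state $\rho'$, put $\dot N=R_{\rho'}^*NR_\rho\in C^*(\Delta)$. This operation respects composable products, and
\[
\|\dot N\|_2^2=\omega_1\bigl(E(R_\rho^*N^*NR_\rho)\bigr)=\rho(E(N^*N))=\|N\xi_\rho\|^2 .
\]
Now apply Lemma~\ref{trace} to the normalised $\dot N_k$, with the unitaries $\dot T_{k,r}$ and $\dot Z_k$. This proves the claim.

\medskip
We have $YS\omega_j=\omega_i$. So the claim, \eqref{size} and~\eqref{product} give
\begin{equation}\label{large}
\|BYB\xi_{\omega_j}\|\ge\mu^2/\sqrt2-O(\eps).
\end{equation}

\medskip\noindent\emph{Step 3: the new arrow lies in the centre.}
Let $S'=SYS$. Its degree is
\[
s'=s\,t_{i-1}r_{i-1}t_{i-2}\cdots r_{j+1}t_j\,s .
\]
Let $w$ be the same product with every $r_k$ replaced by $s$. By Lemma~\ref{centre}(i), $(w,x_j)\in\Gamma$. If $z\in\Gamma_w$ is near $x_j$, then the points $t_{k-1}s\cdots t_jsz$ for $j<k\le i$ lie in $O$ by continuity, and in $\Gamma_s$ by Lemma~\ref{centre}(i). So they lie in $[V]$, and~\eqref{agree} shows that $s'z=wz$. By Lemma~\ref{centre}(ii), $\omega_j\in\Omega_{s'}$.

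\medskip\noindent\emph{Step 4: conclusion.}
If $\omega\in\Omega_{s'}$, then $\omega$ and $YS\omega$ lie in $\Omega_s$, again by Lemma~\ref{centre}(i). Therefore
\[
V'=\bigl\{\omega\in\Omega_{s'}:\ \omega\in V,\ YS\omega\in V,\ \|BYB\xi_\omega\|>\|BYB\xi_{\omega_j}\|-\eps\bigr\}
\]
is relatively open in $\Omega_{s'}$, and it contains $\omega_j$. For $\omega\in V'$, \eqref{product} shows that $BYB\xi_\omega$ is within $O(\eps)$ of the range of $p_{S'\omega}$. So by~\eqref{large},
\[
\|p_{S'\omega}BYB\xi_\omega\|\ge\mu^2/\sqrt2-O(\eps).
\]
Put $C=Yh$, so that $BYB=hACA$. By~\eqref{local} at the point $YS\omega$, we have $\|p_{S'\omega}(1-h)\|<\eps$. Hence $\nu_{S'}(ACA,\omega)\ge\mu^2/\sqrt2-O(\eps)$ throughout $V'$. The same bound follows for $q(ACA)$, which proves~\eqref{goal}.
\end{proof}

\section{Semiprime Ideals and Semisimplicity}

The opposite inclusion starts from the identity
\begin{equation}\label{sandwich}
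(U_sf)(U_tg)(U_sf)=U_{sts}\,\alpha_{ts}(f)\,\alpha_s(g)\,f .
\end{equation}
If $f$ vanishes off a set $O$, then the coefficient on the right vanishes at $y$ unless $y$ and $tsy$ both lie in $O$. This is the observation behind Muhly's use of wandering sets~\cite{Muh}. With our definition of the centre, it can be applied without transfinite induction.

\begin{lemma}\label{monomials}
Every closed semiprime ideal $\J$ of $\A$, or of $\ell^1(P,\D)$, contains all monomials in $\N$.
\end{lemma}

\begin{proof}
The set $I_s=\{f\in\D:U_sf\in\J\}$ is a closed right ideal, and $\alpha_s(\D)I_s\subseteq I_s$. Since $\D$ is commutative or $\alpha_s$ is onto, $I_s$ is a two-sided ideal. So there is a closed set $\Lambda_s\subseteq X$ such that $U_sf\in\J$ exactly when $f$ vanishes on $\Lambda_s$. It suffices to show that the resulting set $\Lambda$ is returning, for then $\Lambda\subseteq\Gamma$.

Let $x\in\Lambda_s$, and let $O$ be an open neighbourhood of $x$. Choose $f$ that vanishes off $O$ but not at $x$. Then $U_sf\notin\J$. As $\J$ is closed and semiprime, some product~\eqref{sandwich} lies outside $\J$. Its coefficient is nonzero at some $y\in\Lambda_{sts}$, and then $y,tsy\in O$.
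\end{proof}

Lemmas~\ref{key} and~\ref{monomials} show that $A\in\rad\A$ implies $U_sE_s(A)\in\rad\A$ for all $s$. For abelian $G$ this is the starting point of the theory; here it is a consequence.

Call an open set $O\subseteq X$ \emph{$s$-wandering} if there are no $y\in O$ and $t\in P$ with $tsy\in O$.

\begin{theorem}\label{semisimple}
For any system over a submonoid $P$ of any discrete group, the following are equivalent:
\begin{enumerate}
\item[(i)] for each $s\in P$, there is no nonempty $s$-wandering open set;
\item[(ii)] $\D\times_\alpha P$ is semisimple;
\item[(iii)] $\D\times_\alpha P$ is semiprime.
\end{enumerate}
If $\Omega$ is completely metrisable, these hold if and only if the $s$-recurrent points are dense for each $s\in P$.
\end{theorem}

\begin{proof}
Condition (i) says precisely that $\Gamma=P\times X$. In that case $\N=\{0\}$, and (ii) follows from Lemma~\ref{key}. Every semisimple algebra is semiprime. If $O$ is a nonempty $s$-wandering set, choose $f\ne0$ vanishing off $O$. Then $B=U_sf$ satisfies $B\A B=\{0\}$ by~\eqref{sandwich}, so (iii) fails. The last statement follows from Proposition~\ref{pointwise}.
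\end{proof}

For example, the algebra of a reversible system is semisimple whenever $\D$ is prime, since any two nonempty open subsets of $X$ then meet. The algebra of a classical system is semisimple whenever there is an invariant probability measure of full support, by the Poincar\'e recurrence theorem.

\section{Exactness and the Jacobson Radical}

It remains to pass from monomials to arbitrary elements of $\N$. No summation method for Fourier series is available inside $\A$ in general, so we will sum them in a larger algebra.

We use Ozawa's characterisation of exactness (\cite{Oza}; see also \cite[Theorem~5.1.6]{BO}). The group $G$ is exact if and only if, for every finite $F\subseteq G$ and $\eps>0$, there are a finite $L\subseteq G$ and a positive definite kernel $\kappa$ on $G\times G$ such that
\begin{equation}\label{kernel}
\kappa(sg,g)=0\quad(s\notin L),\qquad|1-\kappa(sg,g)|<\eps\quad(s\in F),
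\end{equation}
for all $g\in G$. For a countable group, this is property~A for a proper right invariant metric.

\begin{theorem}\label{main2}
For any system over a submonoid $P$ of a discrete group $G$,
\[
\rad\ell^1(P,\D)=\N\cap\ell^1(P,\D).
\]
If $G$ is exact, then $\rad(\D\times_\alpha P)=\N$.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{key} and~\ref{monomials}, since an element of $\ell^1(P,\D)$ is the sum of its monomials. For the second, we must show that $\N\subseteq\rad\A$.

Let $\D'=\D\otimes\ell^\infty(G)$, with $\alpha'_s(f\otimes\psi)=\alpha_s(f)\otimes\psi(s\,\cdot)$. This is a system of the same kind, with spectrum $X\times\beta G$. The projection onto $X$ is continuous and equivariant. It therefore carries the centre $\Gamma'$ of the new system onto a returning set, which must lie in $\Gamma$.

If $\D$ acts faithfully on $H$, then $\A'=\D'\times_{\alpha'}P$ acts on $H\otimes\ell^2(G\times P)$ by
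\[
U_s(f\otimes\psi)\,(\xi\otimes\delta_{(g,t)})=\psi(tg)\,\alpha_t(f)\xi\otimes\delta_{(g,st)} .
\]
In particular, $U_sf\mapsto U_s(f\otimes1)$ identifies $\A$ isometrically with a subalgebra of $\A'$.

Take $\kappa$ as in~\eqref{kernel}, with $e\in F$ and $\eps<1$. The kernel $((g,t),(g',t'))\mapsto\kappa(tg,t'g')$ on $G\times P$ is positive definite, with diagonal bounded by $2$. So Schur multiplication by it is a map $\Phi$ of norm at most $2$ on the operators on $H\otimes\ell^2(G\times P)$. Writing $\psi_s(g)=\kappa(sg,g)$, we have
\begin{equation}\label{fejer}
\Phi(A)=\sum_{s\in L\cap P}U_s\,(E_s(A)\otimes\psi_s)
\end{equation}
for polynomials $A\in\A$, and hence for all $A\in\A$. As $F$ increases and $\eps\to0$, we have $\Phi(A)\to A$ in norm, first for polynomials and then for all $A\in\A$.

Let $A\in\N$. Each $E_s(A)\otimes\psi_s$ vanishes on $\Gamma'_s$, so $\Phi(A)\in\rad\A'$ by Lemma~\ref{monomials}. Hence $A\in\rad\A'$. Thus $CA$ is quasinilpotent for every $C\in\A$, and $A\in\rad\A$.
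\end{proof}

Theorem~\ref{main1} follows from Theorem~\ref{main2} and Proposition~\ref{pointwise}.

Non-exact groups exist (see~\cite{Osa}), and each countable one gives a counterexample to the formula. Recall that the uniform Roe algebra $C^*_u(G)$ is generated on $\ell^2(G)$ by $\ell^\infty(G)$ and the left translations $\lambda_g$. An element of it is a \emph{ghost} if its matrix entries tend to zero at infinity. Roe and Willett~\cite[Theorem~1.3]{RW} proved that a metric space of bounded geometry without property~A has a noncompact ghost.

\begin{theorem}\label{converse}
A countable group $G$ is exact if and only if
\[
\rad\bigl(C(X)\times_\alpha(G\times\Z_+)\bigr)=\N
\]
for every action of $G\times\Z_+$ on a compact metrisable space $X$.
\end{theorem}

\begin{proof}
If $G$ is exact, so is $G\times\Z$, and Theorem~\ref{main2} applies.

Suppose that $G$ is not exact, and put $P=G\times\Z_+$. The ghosts form an ideal, so there is a positive noncompact ghost $T\in C^*_u(G)$. Its coefficients $T_g(g')=\langle T\delta_{g'},\delta_{gg'}\rangle$ lie in $c_0(G)$. Fix a sequence of finite sums $\sum\lambda_gf_g$ converging to $T$. Choose $\ell:G\to\Z_+$ with finite level sets, and let $\chi$ be the characteristic function of $\{(g,k):0\le k\le\ell(g)\}$.

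Regard functions on $G$ as functions on $G\times\Z$. Let $\D=C(X)$ be the smallest unital, left translation invariant \cstar-subalgebra of $\ell^\infty(G\times\Z)$ that contains $c_0(G\times\Z)$, $\chi$ and all the $f_g$. It is separable, and $G\times\Z$ is an invariant set of isolated points of $X$. The algebra $\A$ is normed by the representations
\[
\pi_x(U_sf)\,\delta_t=f(tx)\,\delta_{st}\qquad(x\in G\times\Z)
\]
on $\ell^2(P)$. Each $\pi_x(\sum U_{(g,0)}f_g)$ is unitarily equivalent, by a right translation, to a multiple of $\sum\lambda_gf_g$. Hence our sequence determines an element $\widetilde T\in\A$, whose only nonzero coefficients are $E_{(g,0)}(\widetilde T)=T_g$.

Let $A=U_{(e,1)}\widetilde T\chi$. Its only nonzero coefficients are $E_{(g,1)}(A)=T_g\chi$, and these lie in $c_0(G\times\Z)$. Every singleton in $G\times\Z$ is $(g,1)$-wandering, and so misses $\Gamma_{(g,1)}$. Thus $A\in\N$.

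Let $Q_k$ be the projection of $\ell^2(G)$ onto the span of $\{\delta_g:\ell(g)\ge k\}$. For $\zeta\in\ell^2(G)$,
\[
\pi_{(e,0)}(A^m)(\zeta\otimes\delta_0)=(TQ_{m-1}\cdots TQ_1TQ_0\,\zeta)\otimes\delta_m .
\]
Each $1-Q_k$ has finite rank and $T$ is positive, so $\|A^m\|\ge\|T^m\|_{\mathrm{ess}}=\|T\|_{\mathrm{ess}}^m$. Thus $A$ is not quasinilpotent, and $A\notin\rad\A$.
\end{proof}

\section{Subshifts and the Prime Radical}

Define closed ideals $\B_\gamma(\A)$ by transfinite recursion. Put $\B_0=\{0\}$, let $\B_{\gamma+1}/\B_\gamma$ be the closure of $\prad(\A/\B_\gamma)$, and take the closure of the union at limit ordinals. Thus $\B_1=\overline{\prad\A}$. These ideals lie in $\rad\A$ and stabilise at a closed semiprime ideal, Dixon's topological Baer radical~\cite{Dixon}.

If $G$ is amenable, then $\kappa$ can be chosen so that the functions $\psi_s$ in~\eqref{fejer} are constant. In that case $\N$ is the closed span of its monomials, and Lemma~\ref{monomials} shows that the series ends at $\rad\A$. The question in~\cite{DKM} is whether it gets there in one step.

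\begin{theorem}\label{ordinals}
For every countable ordinal $\gamma$ there is a homeomorphism $\sigma$ of a countable compact metrisable space $Y$ such that $\A=C(Y)\times_\sigma\Z_+$ satisfies $\B_\gamma(\A)\ne\rad\A$. In particular, the prime radical need not be dense in the Jacobson radical.
\end{theorem}

The examples are subshifts, that is, closed subsets $Y\subseteq\{0,1\}^{\Z}$ with $\sigma(Y)=Y$, where $\sigma$ is the shift. Write $\A(Y)=C(Y)\times_\sigma\Z_+$. For a subshift $Z\subseteq Y$, let $\K(Z)$ be the closed ideal of those elements of $\A(Y)$ whose Fourier coefficients all vanish on $Z$.

\begin{lemma}\label{step}
Let $Z\subseteq W\subseteq Y$ be subshifts. Suppose $w\in W$ is not periodic and every point of $Z$ is a cluster point of $(\sigma^kw)_{k\ge0}$. If $\B_\gamma(\A(Y))\subseteq\K(W)$, then $\B_{\gamma+1}(\A(Y))\subseteq\K(Z)$.
\end{lemma}

\begin{proof}
Let the class of $A$ lie in $\prad(\A(Y)/\B_\gamma)$. It suffices to show that $A\in\K(Z)$. The closed sets $\{C:(CA)^m\in\B_\gamma\}$ cover $\A(Y)$, so one of them has interior. On each complex line, $(CA)^m$ is a polynomial function of $C$. Hence, for this $m$, we have $(CA)^m\in\B_\gamma$ for all $C$.

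The representation $\pi(U_nf)\delta_k=f(\sigma^kw)\delta_{k+n}$ on $\ell^2(\Z_+)$ annihilates $\K(W)$. So $\pi(CA)^m=0$ for all $C$.

Suppose $E_n(A)$ does not vanish on $Z$. Then there are $k_1,\ldots,k_{m+1}\ge0$ with $k_{j+1}>k_j+n$ and $E_n(A)(\sigma^{k_j}w)\ne0$. Compress $\pi$ to the span of $\delta_0,\ldots,\delta_{k_{m+1}}$. The compression is a homomorphism, and it is onto the lower triangular matrices because the points $\sigma^kw$ are distinct. Choose $C$ whose image sends $\delta_{k_j+n}$ to $\delta_{k_{j+1}}$ for $1\le j\le m$, and sends the other basis vectors to zero. The image of $CA$ carries $\delta_{k_j}$ into the span of the $\delta_{k_i}$ with $i>j$. Therefore
\[
\langle\pi(CA)^m\delta_{k_1},\delta_{k_{m+1}}\rangle=\prod_{j=1}^mE_n(A)(\sigma^{k_j}w)\ne0,
\]
a contradiction.
\end{proof}

\begin{example}\label{squares}
Let $Z_0$ be the subshift of sequences containing at most one $1$. Let $w$ be the characteristic function of the perfect squares, and let $Y$ be the union of $Z_0$ and the orbit of $w$. The only recurrent point of $Y$ is the zero sequence. So if $f(y)=y_0$, then $U_1f\in\rad\A(Y)$. But $U_1f\notin\K(Z_0)$, and Lemma~\ref{step} with $\gamma=0$ shows that $U_1f\notin\overline{\prad\A(Y)}$.
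\end{example}

\begin{proof}[Proof of Theorem~\ref{ordinals}]
Let $L_n(Z)$ be the set of words of length $n$ that occur in $Z$. A word or sequence is \emph{$n$-admissible} for $Z$ if all its subwords of length $n$ lie in $L_n(Z)$. The subshift $Z$ is \emph{chain transitive} if, for all $n$ and all $u,v\in L_n(Z)$, some word $ubv$ is $n$-admissible.

\medskip\noindent\textbf{Claim.}
Let $\gamma$ be a countable ordinal, $Z$ an infinite chain transitive subshift, and $n\ge1$. There is a chain transitive subshift $Y\supseteq Z$ such that
\begin{enumerate}
\item[(a)] $L_n(Y)=L_n(Z)$;
\item[(b)] $Y\setminus Z$ is countable and contains no recurrent point;
\item[(c)] $\B_\gamma(\A(Y'))\subseteq\K(Z)$ for every subshift $Y'\supseteq Y$.
\end{enumerate}

\medskip\noindent\emph{Proof of Claim.}
We use induction on $\gamma$, for all $Z$ and $n$ at once. For $\gamma=0$, take $Y=Z$.

For the successor step, construct a sequence $w$ as follows. Its left half is the left half of a point of $Z$. At stage $k=n,n+1,\ldots$, the part already written ends with a word in $L_k(Z)$. Using chain transitivity, continue it $k$-admissibly through every word of $L_k(Z)$. Then add a letter so that it ends with a word in $L_{k+1}(Z)$.

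The sequence $w$ is $n$-admissible. All cluster points of $\sigma^kw$ as $|k|\to\infty$ lie in $Z$, and every point of $Z$ is a cluster point as $k\to+\infty$. In particular $w$ is not periodic, since $Z$ is infinite. The union $W$ of $Z$ and the orbit of $w$ is a subshift satisfying (a) and (b). It is chain transitive, because any word of $w$ can be extended along $w$, in either direction, until it ends with an arbitrarily long word of $Z$. Apply the claim for $\gamma$ to $W$. By Lemma~\ref{step}, the resulting $Y$ satisfies the claim for $\gamma+1$ and $Z$.

If $\gamma$ is the limit of ordinals $\gamma_1<\gamma_2<\cdots$, take $Y_k$ satisfying the claim for $\gamma_k$, $Z$ and $n+k$. Let $Y=\bigcup_kY_k$. If points $y_k\in Y_k$ converge along a subsequence, their limit lies in $Z$ by (a). So $Y$ is closed. It is chain transitive because each $Y_k$ is chain transitive and contains $Z$. Properties (a), (b) and (c) follow from those of the $Y_k$. This proves the claim.

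\medskip
Apply the claim to the subshift $Z_0$ of Example~\ref{squares}, which is countably infinite and chain transitive. The resulting $Y$ is countable, and its only recurrent point is the zero sequence. With $f(y)=y_0$, the monomial $U_1f$ lies in $\rad\A(Y)$ but not in $\K(Z_0)$. By (c), it does not lie in $\B_\gamma(\A(Y))$.
\end{proof}

Two cases are not settled here. We have not treated general endomorphisms of noncommutative \cstar-algebras, which need not act on the spectrum. Also, when $G$ is not exact, we have shown only that $\rad\A$ lies between $\N$ and the closed span of the monomials in $\N$. We do not know whether it always equals the topological Baer radical.

\end{document}
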